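\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\renewcommand{\Pr}{\mathbb P}
\newcommand{\Exp}{\mathbb E}
\newcommand{\ud}{\mathrm d}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\bs}{\mathbf s}
\newcommand{\bq}{\mathbf q}
\newcommand{\bX}{\mathbf X}
\newcommand{\ms}{\bar s}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
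\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\DeclareMathOperator{\spr}{sp}

\begin{document}

\title{Fleming--Viot particle systems in perforated domains: explosion sets and failure of selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Fleming--Viot system, $N$ Brownian particles move in a bounded domain, and a particle that hits the boundary jumps to the position of one of the others. We show that, in every dimension $d\geq2$, the population sizes $N\geq3$ for which the system explodes can form any prescribed set. We also show that the selection principle can fail: there is a bounded planar domain in which the system is non-explosive and uniformly ergodic for every $N\geq3$, but its stationary empirical measure converges to a point mass on the boundary, and not to the unique quasi-stationary distribution. The proofs use Lyapunov functions for a narrowing channel in configuration space, along which resampling generates a drift whose sign can be chosen separately for each~$N$.
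\end{abstract}

\section{Introduction}
\label{sec:intro}

We study the Fleming--Viot particle system in a bounded Euclidean domain. Here $N$ particles move as independent Brownian motions, and a particle that reaches the boundary jumps at once to the position of another, chosen uniformly. The system is meant to approximate Brownian motion conditioned to survive. We examine two ways in which the approximation can break down: (i)~\emph{explosion}, where infinitely many jumps occur in finite time, and (ii)~\emph{failure of selection}, where the system is ergodic but its stationary empirical measure does not approach the quasi-stationary distribution as $N\to\infty$. We determine exactly which sets of population sizes can be explosive in a single domain, and we show that (ii) occurs.

The model was introduced in~\cite{bhim,bhm}. Explosion is impossible under various regularity conditions on the boundary~\cite{lobus,bbf,gk}, and Burdzy~\cite[Problem~6]{burdzy} asked whether it is impossible in every bounded domain. Kwa\'snicki~\cite{kwasnicki} proved that this is so for $N=2$. Recently Lin and Lu~\cite{ll1}, in the work closest to ours, answered Burdzy's question by constructing, for each fixed $N\geq3$, a bounded domain in $\R^3$ in which explosion occurs; see also~\cite{ll2} on circulation with more than two particles. Their domain depends on $N$. How explosion depends on $N$ when the motion of a single particle is fixed is a question raised in~\cite{bbp} and pursued for Bessel processes in~\cite{kl}. For Brownian motion, the results just quoted are consistent with explosion being a small-population effect, which disappears in any given domain once $N$ is large.

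The expectation that the stationary empirical measure converges to the minimal quasi-stationary distribution is known as the \emph{selection principle}; see~\cite{gj,afgj,cv,tough}. For Brownian motion in a bounded domain there is only one quasi-stationary distribution, the normalized ground state. Selection was proved in~\cite{bhm} under an interior ball condition, and in~\cite{bbf} for Lipschitz domains with a small constant; a quantitative version for regular domains is in~\cite{ccjs}. As far as we know, it has remained open whether an ergodic system must select the ground state in an arbitrary bounded domain.

Our approach comes from the work of Menshikov, Mijatovi\'c and Wade~\cite{mmw} on obliquely reflected diffusions in a narrowing channel. There, rapid motion across a channel of width $b$ produces a drift of order $1/b$ along it, and explosion is decided by the finiteness of $\int b$. The drift is detected by a Lyapunov function, equal to the axial coordinate plus a transverse correction adapted to the local width, with a parameter tuned to give the boundary term a sign. We apply this idea in configuration space, where the jumps take the place of the reflection.

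Here is an informal account. Suppose first that the particles live on the line and are killed at rate $1+\eta w$, where $w$ is periodic with mean zero and $\eta$ is small. Resampling holds them together in a cloud of width of order one. If $w$ is asymmetric, the cloud moves, as in a Brownian ratchet~\cite{reimann}, at a speed of about $\eta^3\Lambda_N$ for a constant $\Lambda_N=\Lambda_N(w)$. Shrinking all lengths by a factor $b$ divides the speed by~$b$.

Now arrange such a medium radially in the unit ball, with length scale $b(r)=r^2$ and amplitude $\eta(r)=r^{1/10}$ at radius~$r$. The configuration then occupies a channel of width about $b(r)$ around the diagonal of $(\R^d)^N$, and the distance $R_t$ of the cloud from the origin should behave like a solution of
\begin{equation}
\label{eq:heuristic}
\ud R_t=-\frac{\eta(R_t)^3\Lambda_N}{b(R_t)}\,\ud t+\ud W_t .
\end{equation}
The drift is of order $r^{-17/10}$. It dominates both the noise and the neglected drifts of order $1/r$, and $\int_0^1 b(r)\eta(r)^{-3}\ud r<\infty$. This suggests that
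\begin{itemize}
\item[(i)] the system explodes if $\Lambda_N>0$ near the origin, and does not if $\Lambda_N<0$ there; and
\item[(ii)] if $w$ varies with the radius, so that $\Lambda_N$ is positive over a long range of scales and negative at all smaller scales, then the system is ergodic but trapped near the origin.
\end{itemize}

The main new ingredient is that the numbers $\Lambda_3,\Lambda_4,\ldots,\Lambda_M$ can be prescribed \emph{independently}, for any~$M$. One medium can therefore attract some population sizes and repel others. We realize the killing rate by small holes, and prove precise versions of (i) and~(ii) without appeal to~\eqref{eq:heuristic}. The main result is Theorem~\ref{thm:main}.

\section{Model and main results}
\label{sec:model}

Let $D\subset\R^d$ be a bounded domain, that is, a bounded connected open set. Let $N\geq2$, and put $n:=N-1$. Write $\bX_t=(X^1_t,\ldots,X^N_t)$ for the Fleming--Viot system, $\Pr_\bx$ for its law when started from $\bx\in D^N$, and $\tau_1<\tau_2<\cdots$ for its jump times. The process is defined on $[0,\tau_\infty)$, where $\tau_\infty:=\lim_k\tau_k$; see Appendix~\ref{sec:construction}. The \emph{explosion set} of $D$ is
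\[
\cE(D):=\bigl\{N\geq2:\Pr_\bx(\tau_\infty<\infty)>0\text{ for some }\bx\in D^N\bigr\}.
\]
We call $D$ a \emph{perforated ball} if it is obtained from $\{0<|x|<1\}$ by removing a sequence of disjoint closed balls, contained in that set, that accumulate only at the origin. Its boundary is then smooth except at one point.

\begin{theorem}
\label{thm:main}
Let $d\geq2$, and let $\cE$ be any subset of $\{3,4,\ldots\}$. There is a perforated ball $D\subset\R^d$ with the following properties.
\begin{itemize}
\item[(i)] If $N\in\cE$, then $\sup_{\bx\in D^N}\Exp_\bx\tau_\infty<\infty$, and
\[
\lim_{t\uparrow\tau_\infty}\max_i|X^i_t|=0,\quad\text{$\Pr_\bx$-a.s., for every $\bx\in D^N$.}
\]
\item[(ii)] If $N\geq3$ and $N\notin\cE$, then $\Pr_\bx(\tau_\infty=\infty)=1$ for every $\bx\in D^N$. The system has a unique stationary law $\Pi_N$, to which it converges in total variation exponentially fast, uniformly in~$\bx$. Moreover,
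\begin{equation}
\label{eq:trapped}
\Pi_N\Bigl(\max_i|x_i|>1/N\Bigr)\leq1/N .
\end{equation}
\end{itemize}
\end{theorem}

Kwa\'snicki's theorem~\cite{kwasnicki} states that two Brownian particles in a bounded open set almost surely do not explode, from any initial configuration. Together with Theorem~\ref{thm:main}, it gives a complete description of explosion sets.

\begin{corollary}
\label{cor:sets}
Let $d\geq2$. A subset of $\{2,3,\ldots\}$ is the explosion set of a bounded domain in $\R^d$ if and only if it does not contain~$2$.
\end{corollary}

The choice $\cE=\emptyset$ disproves the selection principle for general bounded domains.

\begin{corollary}
\label{cor:selection}
For every $d\geq2$ there is a bounded domain in $\R^d$ in which the system is non-explosive and uniformly ergodic for every $N\geq3$, but, under $\Pi_N$, the empirical measure $N^{-1}\sum_i\delta_{x_i}$ converges weakly in probability, as $N\to\infty$, to a point mass on the boundary.
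\end{corollary}

\begin{remarks}
(a) The killed motion in Corollary~\ref{cor:selection} is well behaved. In any bounded domain the Dirichlet Laplacian has discrete spectrum and a simple lowest eigenvalue, and killed Brownian motion has a bounded density at time~$1$. Hence the law conditioned on survival converges to the normalized ground state from every initial law. Since the particle approximation is valid at each fixed time~\cite{villemonais}, the limits $t\to\infty$ and $N\to\infty$ do not commute.

(b) The failure of selection is not caused by explosion. In~(ii), each population size has its own trap, beyond which it is repelled from the origin.

(c) Our domains have infinitely many holes. We make no claim about simply connected planar domains.

(d) Besides the idea from~\cite{mmw}, we use three classical devices: the action of resampling on moments~\cite{dh}, perturbed test functions~\cite{psv}, and the approximation of a killing rate by small holes~\cite{rt,cm}. Homogenization also appears in~\cite{ll1}, and we claim no priority for explosion or for the ratchet effect as such. All the estimates that we need are proved below.
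\end{remarks}

\begin{example}
There is a bounded planar domain in which the system explodes for every $N\geq3$, so explosion need not disappear in large populations. There is another in which it explodes exactly when $N$ is an odd prime, and another in which it explodes only when $N=1000$.
\end{example}

The paper is organized as follows. Section~\ref{sec:speed} constructs correctors for a periodic medium on the line, and shows that the speeds can be prescribed (Proposition~\ref{prop:signs}). Section~\ref{sec:domain} defines the domain. Section~\ref{sec:regroup} shows that, from any configuration, the particles have a uniformly positive chance to gather near the origin; this is needed because our drift estimates hold only there. Section~\ref{sec:proof} builds the Lyapunov functions and proves Theorem~\ref{thm:main}. Appendix~\ref{sec:construction} recalls the construction of the process.

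\section{Correctors and speeds in a periodic medium}
\label{sec:speed}

\subsection{Overview and notation}

For a configuration $\bx$, let $\bx^{i\to j}$ be the result of replacing $x_i$ by $x_j$, and set
\[
J_if(\bx):=\frac1n\sum_{j\neq i}f(\bx^{i\to j})-f(\bx).
\]
In this section $N\geq3$, and configurations are points $\bs\in\R^N$, with mean $\ms:=N^{-1}\sum_is_i$ and spread $\spr(\bs):=\max_{i,j}|s_i-s_j|$. A jump does not increase the spread, and it changes the mean by at most the spread. Define
\[
A:=\tfrac12\Delta+\sum_iJ_i,\qquad K_q:=\sum_ie^{\ii qs_i}J_i .
\]
Thus $A+\sum_qc_qK_q$ generates the system on the line with killing rate $1+\sum_qc_qe^{\ii qs}$. It will be convenient to write $L_q:=nK_q$ and, for $\nu>0$,
\[
H_\nu:=-\Delta-\frac{n\nu}2\sum_iJ_i,\quad\text{so that } H_{4/n}=-2A .
\]

For $k\in\R^m$, $1\leq m\leq N$, let $[k]=[k_1,\ldots,k_m]$ denote the average of $\exp(\ii\sum_rk_rs_{i_r})$ over all choices of distinct indices $i_1,\ldots,i_m$. Let $[k]':=\partial[k]/\partial k_1$. In particular $[0]=1$ and $[0]'=\ii\ms$. Entries may be permuted, and zero entries deleted, except for the first entry of a primed symbol. After these identifications, distinct symbols are symmetrizations of distinct monomials, and so they form a basis of their complex linear span~$\cY$.

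For $r<r'$, let $k^{r,r'}$ be obtained from $k$ by replacing $k_r$ with $k_r+k_{r'}$ and deleting $k_{r'}$. A particle carrying one of the $m$ entries jumps either onto another such particle or onto one of the remaining $N-m$. Hence, with $e_r$ the $r$th unit vector,
\begin{align}
\label{eq:L}
L_q[k]&=2\sum_{r<r'}[k^{r,r'},q]+m(N-m)[k,q]-n\sum_r[k+qe_r],\\
\label{eq:H}
H_\nu[k]&=\Bigl(|k|^2+\nu\tbinom m2\Bigr)[k]-\nu\sum_{r<r'}[k^{r,r'}].
\end{align}
The middle term of~\eqref{eq:L} is absent when $m=N$, and~\eqref{eq:H} follows from~\eqref{eq:L} with $q=0$. Differentiating in $k_1$ shows that both formulas hold with a prime on every symbol, provided that we add $2k_1[k]$ to the right-hand side of~\eqref{eq:H}.

Let $\cY_p$ be the span of the symbols with $\sum_rk_r=p$, and let $\cX_p$ be the kernel of $\sum_i\partial_i-\ii p$ in~$\cY_p$. If $f\in\cX_p$, then $f(\bs)=e^{\ii p\ms}f(s_1-\ms,\ldots,s_N-\ms)$, and likewise for the derivatives of~$f$. So $f$ and each of its derivatives is $O(1+\spr(\bs))$. Note also that $K_q\ms\in\cX_q$ and $K_q\cX_p\subseteq\cX_{p+q}$.

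\subsection{Correctors}

\begin{lemma}
\label{lem:poisson}
Let $\nu>0$. Every $f\in\cY_p$ can be written as
\[
f=\mu(f)+\mu_1(f)\ms+H_\nu g,\qquad g\in\cY_p,
\]
for unique constants $\mu(f)$ and $\mu_1(f)$. If $p\neq0$, these constants vanish and $g$ is unique. If $f\in\cX_p$, then $\mu_1(f)=0$ and we may take $g\in\cX_p$.
\end{lemma}

\begin{proof}
Order the basis by putting unprimed symbols before primed ones, and then by the number of entries. By~\eqref{eq:H}, $H_\nu$ is triangular and preserves~$\cY_p$. Its diagonal entries vanish only at $[0]$ and $[0]'$, both of which it annihilates. It is therefore bijective on $\cY_p$ for $p\neq0$, and on $\cY_0$ modulo the span of $1$ and~$\ms$. This gives the first two claims.

The operator $\partial:=\sum_i\partial_i-\ii p$ commutes with $H_\nu$. If $\partial f=0$ and $p\neq0$, it follows that $\partial g=0$. If $\partial f=0$ and $p=0$, then $0=\mu_1(f)+H_\nu\partial g$. Hence $\mu_1(f)=0$ and $\partial g$, which contains no primed symbols, is constant. Replace $g$ by $g-(\partial g)\ms$.
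\end{proof}

Take $\nu=4/n$ and $F_\emptyset:=\ms$. For finite sequences $\bq=(q_1,\ldots,q_m)$ of non-zero reals, Lemma~\ref{lem:poisson} gives, recursively, functions $F_\bq\in\cX_{q_1+\cdots+q_m}$ and constants $\gamma_\bq$ such that
\begin{equation}
\label{eq:correctors}
AF_{q_1,\ldots,q_m}+K_{q_m}F_{q_1,\ldots,q_{m-1}}=\gamma_{q_1,\ldots,q_m}.
\end{equation}
Here $\gamma_\bq=0$ unless the entries of $\bq$ sum to zero. The reflection $\bs\mapsto-\bs$ preserves $A$ and $\mu$, exchanges $K_q$ and $K_{-q}$, and changes the sign of~$\ms$. For a pair or triple with zero sum, the proper partial sums are non-zero, so the correctors that determine $\gamma_\bq$ are unique. Hence $\gamma_{-\bq}=-\gamma_\bq$ for pairs and triples.

Let $w(s)=\sum_{q\neq0}c_qe^{\ii qs}$ be a real trigonometric polynomial. Put $c_\bq:=c_{q_1}\cdots c_{q_m}$ and $|\bq|:=m$. The terms of second order cancel, since $\gamma_{q,-q}=-\gamma_{-q,q}$, and so~\eqref{eq:correctors} and $A\ms=0$ give
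\begin{equation}
\label{eq:expansion}
\Bigl(A+\sum_qc_qK_q\Bigr)\sum_{|\bq|\leq3}c_\bq F_\bq
=\Lambda_N(w)+\sum_{|\bq|=3}\sum_qc_\bq c_qK_qF_\bq,
\end{equation}
where $\Lambda_N(w):=\sum_{|\bq|=3}c_\bq\gamma_\bq$.

\subsection{Prescribing the speeds}

With $\mu$ as in Lemma~\ref{lem:poisson}, define
\begin{equation}
\label{eq:P}
P_n(\nu):=\sum_{\bq}\mu\bigl(L_{q_3}H_\nu^{-1}L_{q_2}H_\nu^{-1}L_{q_1}[0]'\bigr),
\end{equation}
where the sum is over the three orderings of $(1,1,-2)$. We shall not need to evaluate $P_n$, but only to locate one pole. The next lemma is proved in Subsection~\ref{sec:calculations}.

\begin{lemma}
\label{lem:pole}
For $n\geq2$, $P_n$ is a real rational function with no pole in $(-2/3,\infty)$, and
\[
\lim_{\nu\to-2/3}(2+3\nu)P_n(\nu)=\frac{81}{605}\,n(n-1)(92n-47)\neq0 .
\]
\end{lemma}

\begin{proposition}
\label{prop:signs}
Let $\omega_{M,N}$, $3\leq N\leq M$, be real numbers. There are real trigonometric polynomials $w_3,w_4,\ldots$, with no constant terms and with disjoint sets of frequencies, such that $\Lambda_N(w_M)=\omega_{M,N}$ for $3\leq N\leq M$. Moreover, for every $N\geq3$ and every finite real linear combination,
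\[
\Lambda_N\Bigl(\sum_Mt_Mw_M\Bigr)=\sum_Mt_M^3\Lambda_N(w_M).
\]
\end{proposition}

\begin{proof}
Let $\kappa>0$. The change of variables $\bs\mapsto\kappa\bs$ turns $-2A$ into $\kappa^2H_\nu$ with $\nu=4/(n\kappa^2)$. It turns $K_{\kappa q}$ into $L_q/n$, and $\ms$ into $[0]'/(\ii\kappa)$. By~\eqref{eq:correctors}, the sum of $\gamma_\bq$ over the orderings of $(\kappa,\kappa,-2\kappa)$ is therefore $4P_n(\nu)/(\ii n^3\kappa^5)$.

Take $\kappa_j:=5^j$. The only triples with zero sum from $\{\pm\kappa_j,\pm2\kappa_j:j\geq1\}$ are the orderings of $\pm(\kappa_j,\kappa_j,-2\kappa_j)$. Using $\gamma_{-\bq}=-\gamma_\bq$, we obtain, for finite sums,
\begin{equation}
\label{eq:speed}
\Lambda_N\Bigl(\sum_j(2\alpha_j\cos\kappa_js+2\beta_j\sin2\kappa_js)\Bigr)
=\sum_j\frac{8\alpha_j^2\beta_j}{n^3\kappa_j^5}\,P_n\Bigl(\frac4{n\kappa_j^2}\Bigr).
\end{equation}

The functions $t\mapsto P_n(t/n)$, $n\geq2$, are linearly independent. Indeed, in a non-trivial finite combination, the term with the smallest $n$ has a pole at $t=-2n/3$, where all the other terms are regular, by Lemma~\ref{lem:pole}. A non-zero rational function has finitely many zeros. So, for any $M$ and $j_0$, the vectors
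\[
\bigl(n^{-3}P_n(4/(n\kappa_j^2))\bigr)_{2\leq n\leq M-1},\qquad j>j_0,
\]
span $\R^{M-2}$. Choose disjoint finite sets $I_3,I_4,\ldots$ of indices such that the vectors with $j\in I_M$ span $\R^{M-2}$. Let $w_M$ be the polynomial in~\eqref{eq:speed}, summed over $j\in I_M$, with $\alpha_j=1$ and with the $\beta_j$ chosen to give the required values. The last claim also follows from~\eqref{eq:speed}.
\end{proof}

\section{Construction of the domain}
\label{sec:domain}

\subsection{The killing rate}

Fix $d\geq2$ and $\cE\subseteq\{3,4,\ldots\}$. Take the polynomials $w_M$ of Proposition~\ref{prop:signs} for
\[
\omega_{M,N}:=\begin{cases}+1&\text{if $N\in\cE$ or $N=M$,}\\-1&\text{otherwise.}\end{cases}
\]
The \emph{depth} of $x\neq0$ is $s=1/|x|$. For a configuration $\bx$, we write $s_i=1/|x_i|$, and $\ms$ and $\spr$ refer to the vector of depths.

Fix a smooth non-decreasing function $\chi$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Given a positive sequence $a_3,a_4,\ldots$ with $a_{M+1}\geq100a_M$, set $\chi_M(s):=\chi(s/a_M)-\chi(s/a_{M+1})$ and
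\begin{equation}
\label{eq:v}
v(s):=1+s^{-1/10}\sum_{M\geq3}\chi_M(s)w_M(s),\qquad V(x):=|x|^{-4}v(1/|x|).
\end{equation}
Write $v(s)=1+\sum_qc_q(s)e^{\ii qs}$, where $c_q(s)$ is $s^{-1/10}\chi_M(s)$ times the coefficient of the frequency $q$ in the polynomial $w_M$ that contains it. Let $\omega_N(s):=\sum_M\chi_M(s)^3\Lambda_N(w_M)$. For $s\geq2a_N$, at most two of the $\chi_M(s)$ are non-zero, they have $M\geq N$, and they sum to one. Hence $|\omega_N|\leq1$ on $[2a_N,\infty)$, and
\begin{equation}
\label{eq:omega}
\begin{aligned}
&\omega_N\geq\tfrac14\text{ on }[2a_N,\infty),&&\text{if }N\in\cE;\\
&\omega_N=1\text{ on }[2a_N,a_{N+1}]\text{ and }\omega_N\leq-\tfrac14\text{ on }[2a_{N+1},\infty),&&\text{if }N\notin\cE.
\end{aligned}
\end{equation}

We assume that the sequence grows quickly, in the following sense.
\begin{description}
\item[(A)] We have $a_{M+1}\geq100a_M$ and $a_M\geq\underline a_M$ for all $M\geq3$, where the thresholds $\underline a_M\geq M$ depend only on $d$ and~$\cE$.
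\end{description}
First, we take $\log\underline a_M$ to exceed the number of frequencies in $w_3,\ldots,w_M$, and the absolute values of these frequencies and of their coefficients. We also take it to exceed, for every $N\leq M$, the constants in the bounds $O(1+\spr)$ for $F_\bq$ and its derivatives of order at most two, where $1\leq|\bq|\leq3$ and $\bq$ is made from these frequencies. Then $v-1$ and $v'$ are bounded by $s^{-1/10}$ times a power of $\log s$, and we take $\underline a_3$ so large that
\begin{equation}
\label{eq:v-bounds}
\tfrac12\leq v\leq\tfrac32,\qquad|v'|\leq1 .
\end{equation}

From now on, unless stated otherwise, positive constants $c,C$ and all $O(\cdot)$ and $o(\cdot)$ terms may depend on $d$ and $N$, but \emph{not on the sequence} $(a_M)$. Whenever an estimate for $N$ particles requires the depth to be sufficiently large, we increase $\underline a_N$ so that it applies at depths beyond~$a_N$. This happens finitely many times for each~$N$. The sequence itself is chosen at the end of the proof.

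\subsection{The holes}

The maximal half-open dyadic cubes whose side length is at most the infimum of $e^{-2/|x|}$ over the cube form a partition of $\R^d\setminus\{0\}$. Let $\cZ$ be the set of their centres $z$ with $|z|\leq r_0$, where $r_0=r_0(d)$ is small. Write $h_z$ for the side length, and put
\[
\ell_z:=e^{-1/|z|},\qquad r_z:=h_z\ell_z^{1/d}.
\]
By maximality, $c\ell_z^2\leq h_z\leq\ell_z^2$.

Let $\beta$ be a smooth radial probability density that is positive exactly on the open unit ball, and put $\beta_\ell(x):=\ell^{-d}\beta(x/\ell)$. Let $G$ be the radial fundamental solution of $-\frac12\Delta$, and set $G_\ell:=G-G*\beta_\ell$. By Newton's theorem, $G_\ell$ is radial, decreases strictly from $\infty$ to $0$ as $|x|$ goes from $0$ to $\ell$, and vanishes for $|x|\geq\ell$. Also $|\nabla G_\ell(x)|\leq C|x|^{1-d}$. Thus, for $x\neq0$,
\begin{equation}
\label{eq:G}
\tfrac12\Delta G_\ell(x)=\beta_\ell(x),\qquad0\leq G_\ell(x)\leq C\ell|x|^{1-d}.
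\end{equation}
Define
\[
u_z(x):=h_z^dV(z)G_{\ell_z}(x-z),\qquad u:=\sum_{z\in\cZ}u_z .
\]
The \emph{hole} at $z$ is the closed ball $\{u_z\geq1\}$, and
\[
D:=\{0<|x|<1\}\setminus\bigcup_{z\in\cZ}\{u_z\geq1\}.
\]
The open ball $B(z,r_z)$ is the \emph{collar} of the hole at~$z$. The set $\{|x|>1-1/(20d)\}$ is the \emph{outer collar}. Let $\cC$ be the union of all the collars. The next lemma is proved in Subsection~\ref{sec:calculations}.

\begin{lemma}
\label{lem:holes}
If $r_0$ is small enough, then each hole lies in its collar, and $2r_z\leq h_z/4\leq|z|/1000$. In particular $D$ is a perforated ball. For $x\in\overline D$ of sufficiently large depth $s$, the following hold, with constants depending only on~$d$.
\begin{itemize}
\item[(i)] We have $0\leq u(x)\leq1+O(e^{-cs})$. If $x\in\partial D$ then $u(x)\geq1$, and if $x\notin\cC$ then $u(x)=O(e^{-cs})$.
\item[(ii)] $\frac12\Delta u(x)=V(x)+O(e^{-cs})$.
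\item[(iii)] The set $\cC\cap B(0,1/s)$ has volume $O(e^{-cs})$.
\item[(iv)] There is a function $\psi$, smooth away from the origin, with $\psi(x)=O(e^{-cs})$ and $\frac12\Delta\psi(x)\leq Ce^{-cs}-ce^{s/2}\mathbf 1_\cC(x)$.
\end{itemize}
\end{lemma}

\section{Regrouping of the particles}
\label{sec:regroup}

Fix $N\geq3$. Our drift estimates will be applied from the set
\[
\cN(a):=\bigl\{\bx\in(D\setminus\cC)^N:\ms\geq a,\ \spr\leq\log\ms\bigr\}.
\]
The aim of this section is to show that this set can be reached from anywhere.

\begin{proposition}
\label{prop:regroup}
Let $a\geq a_N$. There is $C_*<\infty$, depending only on $d$, $N$, $a$ and $D\cap\{|x|>1/(4a)\}$, such that, for every $\bx\in D^N$,
\[
\Pr_\bx\bigl(\bX_t\in\cN(a)\text{ for some }t\leq C_*\text{ with }t<\tau_\infty\bigr)\geq1/C_* .
\]
\end{proposition}

There are three steps. First one particle takes over the population, so that all the particles are at comparable depths. Next some particle leaves the collars. Finally that particle takes over again. We write $\mathrm P_y$ and $\mathrm E_y$ for the law and expectation of a single Brownian motion $B$ started at $y$, and $\zeta$ for its exit time from~$D$.

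\begin{lemma}
\label{lem:one}
There is $c_1>0$, depending only on $d$, such that the following hold for each $\theta\in(0,1]$, all sufficiently small $r$, and $t=\theta r^4$.
\begin{itemize}
\item[(i)] If $y\in D$ and $|y|\leq2r$, then $\mathrm P_y(\zeta\leq t)\geq c_1\theta$.
\item[(ii)] If $y\in D\setminus\cC$ and $|y|=r$, then $\mathrm P_y(\zeta\leq t\text{ or }B_t\in\cC)\leq\theta/c_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi$ be the exit time from $B(0,3r)$ in case~(i), and from $B(y,r/2)$ in case~(ii). For fixed $\theta$, the events $\{\xi\leq t\}$ and $\{B_t\in\cC\cap B(0,3r)\}$ have probability $O(e^{-c/r})$; for the second, use Lemma~\ref{lem:holes}(iii) and the bound $t^{-d/2}$ on the density. Put $T:=t\wedge\zeta\wedge\xi$. Since $u$ is bounded, $\Delta u\geq0$, and the origin is polar, It\^o's formula gives
\[
\mathrm E_yu(B_T)=u(y)+\mathrm E_y\int_0^T\tfrac12\Delta u(B_{t'})\,\ud t' .
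\]
We apply Lemma~\ref{lem:holes}(i) and~(ii). In case~(i), the right-hand side is at least $c\theta\,\mathrm P_y(\zeta\wedge\xi>t)$, while the left-hand side is at most $2\mathrm P_y(\zeta\leq t)+O(e^{-c/r})$. In case~(ii), the right-hand side is at most $C\theta+O(e^{-c/r})$, while the left-hand side is at least $\mathrm P_y(\zeta\leq t\wedge\xi)$. Both claims follow.
\end{proof}

\begin{lemma}
\label{lem:takeover}
Let $\bx\in D^N$ and $t>0$. Let $\mathcal A$ be a measurable set of paths $[0,t]\to D$ with $\mathrm P_{x_1}(\mathcal A)\geq1-1/(2N)$. With $\Pr_\bx$-probability at least
\[
\tfrac12n^{-n}\prod_{l=2}^N\mathrm P_{x_l}(\zeta\leq t),
\]
we have $t<\tau_\infty$ and each $X^l_t$ is the endpoint of a path in~$\mathcal A$.
\end{lemma}

\begin{proof}
Use the construction in Appendix~\ref{sec:construction}. For $l\geq2$, let $\zeta_l$ be the exit time of $x_l+W^l$ from~$D$. Let $E$ be the event that, for every $l\geq2$, we have $\zeta_l\leq t$ and the first target of particle $l$ is particle~$1$. Then $E$ has probability $n^{-n}\prod_l\mathrm P_{x_l}(\zeta\leq t)$. Define
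\[
Z^1_r:=x_1+W^1_r,\qquad Z^l_r:=x_1+W^1_{r\wedge\zeta_l}+W^l_r-W^l_{r\wedge\zeta_l},\quad l\geq2.
\]
Conditionally on $E$, each $Z^l$ is a Brownian motion started at~$x_1$. So all $N$ of these paths lie in $\mathcal A$ with conditional probability at least~$1/2$. In that case there are exactly $n$ jumps by time $t$, and $X^l_t=Z^l_t$ for every~$l$.
\end{proof}

Since $D$ lies in the unit ball, we have $\mathrm P_y(\zeta\leq t)\geq\mathrm P_0(|B_t|\geq2)$ for all $y\in D$. We use this bound whenever $t$ is bounded below.

\begin{lemma}
\label{lem:compact}
Let $K\subset D$ be compact, let $B_0\subset D$ be a closed ball, and let $T\geq1$. There is $c_2>0$ such that, whenever some $x_i\in K$ and $t\in[1,T]$,
\[
\Pr_\bx(t<\tau_\infty,\ \bX_t\in\cdot\,)\geq c_2\operatorname{Leb}(\,\cdot\cap B_0^N).
\]
If $K\cup B_0\subset\{|x|\geq2r\}$, then $c_2$ depends on $D$ only through $D\cap\{|x|>r\}$.
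\end{lemma}

\begin{proof}
The holes are disjoint and small relative to their distance from the origin. So $K\cup B_0$ lies in one component $U$ of $D\cap\{|x|>r\}$. Let $K'\subset U$ be a compact neighbourhood of~$K$. Lemma~\ref{lem:takeover}, applied with a small fixed time $t_0\leq1/2$, puts all the particles in $K'$ with probability bounded below. Then let them move without leaving~$U$. The Dirichlet heat kernel of $U$ is bounded below on $K'\times B_0$ for times in $[1/2,T]$.
\end{proof}

The next lemma is a version of the usual comparison with a Bessel process near a smooth boundary; compare~\cite{bhm,bbf}.

\begin{lemma}
\label{lem:collar}
Let $\xi$ be the first time that some particle is outside~$\cC$. For every $\bx\in D^N$, we have $\xi<\tau_\infty$ almost surely, and $\Exp_\bx\xi\leq N$.
\end{lemma}

\begin{proof}
On each collar, let $\varrho$ be the distance to the corresponding boundary sphere. Then $|\nabla\varrho|=1$ and $\frac12\Delta\varrho^2\geq9/10$. Before time $\xi$, the process $Z:=\sum_i\varrho(X^i)^2$ takes values in $(0,N]$. Between jumps it has drift at least $9N/10>2$, and quadratic variation $4Z\,\ud t$. So $\log Z$ has non-negative drift.

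A particle that jumps leaves a point where $\varrho=0$. Hence no jump decreases $Z$, and each jump multiplies $Z$ by at least $1+1/n$ with conditional probability at least~$1/n$. Since $\log Z\leq\log N$, optional stopping and Fatou's lemma show that the expected number of jumps before $\xi\wedge\tau_\infty$ is finite. The drift of $Z$ gives $\Exp_\bx[\xi\wedge\tau_\infty]\leq N$. The claims follow.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:regroup}]
Let $p:=\min\{c_1,1/(4N)\}$. The law of $\zeta$ has no atoms, so there is a smallest $m(x)$ with $\mathrm P_x(\zeta\leq m(x))=p$. By Lemma~\ref{lem:one}(i), $m(x)\leq|x|^4$ for small~$|x|$. Choose $\theta_0\in(0,1)$ so that Brownian motion moves a distance $1/10$ by time $\theta_0$ with probability at most $1/(4N)$.

Label the particles so that $m(x_1)$ is maximal, and put $t:=\min\{m(x_1),\theta_0|x_1|^2\}$. If $t=m(x_1)$, then $\mathrm P_{x_l}(\zeta\leq t)\geq p$ for all~$l$. Otherwise $|x_1|$, and hence $t$, is bounded below. In either case Lemma~\ref{lem:takeover} shows that, with probability at least $c$, all the particles lie in $B(x_1,|x_1|/10)$ at time~$t$.

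By Lemma~\ref{lem:collar}, with probability at least $1/2$ some particle is then outside $\cC$ within a further time~$2N$. Call its position~$y$. While we wait, each particle stays in one of the collars that were occupied at time~$t$. So, at the end of the wait, every particle is within distance $2|y|$ of the origin.

Suppose that $|y|\leq1/(2a)$. Apply Lemma~\ref{lem:takeover} with time $\theta|y|^4$, and with $\mathcal A$ the set of paths that stay in $D\cap B(y,|y|^2)$ and end outside~$\cC$. By Lemma~\ref{lem:one}(ii), its hypothesis holds for a small $\theta=\theta(d,N)$. By Lemma~\ref{lem:one}(i), its conclusion has probability at least~$c$. All the depths are then within $2$ of $1/|y|$, so the system is in~$\cN(a)$.

Otherwise $y$ lies in the compact set $K:=\{x\in D\setminus\cC:|x|\geq1/(2a)\}$. Apply Lemma~\ref{lem:compact} with a small ball $B_0\subset K$ such that $B_0^N\subset\cN(a)$.
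\end{proof}

\section{Explosion and trapping}
\label{sec:proof}

\subsection{Lyapunov functions}

Fix $N\geq3$. We first work with the generator for killing at rate $V$,
\[
\cL:=\tfrac12\Delta+\sum_iV(x_i)J_i .
\]
On functions of the depths, it acts as
\begin{equation}
\label{eq:radial}
\cL=\sum_is_i^4\Bigl(\tfrac12\partial_i^2+\frac{3-d}{2s_i}\partial_i+v(s_i)J_i\Bigr).
\end{equation}
With the correctors from~\eqref{eq:correctors} and the coefficients $c_q(\cdot)$ of $v$, define
\begin{equation}
\label{eq:F}
F:=\ms+\operatorname{Re}\sum_{1\leq|\bq|\leq3}c_\bq(\ms)F_\bq(\bs),\qquad
Y:=\ms^{-10}\sum_{i<j}(s_i-s_j)^{1000}.
\end{equation}
The function $F$ plays the part of the corrected axial coordinate of~\cite{mmw}. The function $Y$ will confine the system to the channel $\spr<\ms^{1/100}$; note that $Y\geq1$ outside it.

\begin{lemma}
\label{lem:soft}
Let $\alpha\in\{-4,-2,1\}$. Where $\ms\geq2a_N$ and $\spr\leq2\ms^{1/100}$, we have $F=\ms+O(\ms^{1/50})$, $J_iF^\alpha=O(\ms^{\alpha-1/2})$ and $Y=O(1)$. Moreover,
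\begin{align}
\label{eq:F-drift}
\cL F^\alpha&=\alpha\ms^{\alpha+3}\bigl(\ms^{-3/10}\omega_N(\ms)+O(\ms^{-1/3})\bigr),\\
\label{eq:Y-drift}
\cL Y&\leq\ms^4\bigl(-Y/n+C\ms^{-10}\bigr).
\end{align}
The derivatives of $F^\alpha$ and $Y$ in $\bx$, of order at most two, are $O(\ms^C)$.
\end{lemma}

\begin{proof}
Let $F^{(t)}$ be defined as $F$, but with $c_\bq(t)$ in place of $c_\bq(\ms)$. Consider $|t-\ms|\leq2\ms^{1/100}$. By~(A), the number of non-zero terms and all the constants involved are bounded by powers of $\log\ms$. Also $c_q(t)=O(t^{-1/10}\log t)$, and the first two derivatives of $c_q$ are $O(t^{-1})$. Hence $F^{(t)}-\ms$ and its derivatives in $\bs$ of order at most two are $O(\ms^{1/50})$, and taking one or two derivatives in $t$ improves this to $O(\ms^{1/50-1})$. It follows that $F-\ms$, $J_iF$, $\partial_iF$ and $\partial_i\partial_jF$ are $O(\ms^{1/50})$.

By~\eqref{eq:expansion} and Proposition~\ref{prop:signs},
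\[
\Bigl(A+\sum_qc_q(t)K_q\Bigr)F^{(t)}=t^{-3/10}\omega_N(t)+O\bigl(\ms^{-2/5+1/50}\bigr).
\]
At $t=\ms$, the left-hand side differs from $\ms^{-4}\cL F$ in four ways: $s_i^4$ is replaced by $\ms^4$, the first-order term in~\eqref{eq:radial} is dropped, $c_q(s_i)$ is replaced by $c_q(\ms)$, and the coefficients of $F$ are frozen. By the preceding bounds, each change costs $O(\ms^{-9/10})$. This proves~\eqref{eq:F-drift} for $\alpha=1$. For the other values, Taylor's formula gives $J_iF^\alpha=O(\ms^{\alpha-1+1/50})$ and $\cL F^\alpha=\alpha F^{\alpha-1}\cL F+O(\ms^{\alpha+2+1/25})$.

Let $S:=\sum_{i<j}(s_i-s_j)^{1000}$. Counting pairs gives $\sum_iJ_iS=-2S/n$. Also $|J_iS|\leq S$, since $0\leq S(\bs^{i\to j})\leq2S(\bs)$. The first and second derivatives of $S$ are $O(1+S^{999/1000})$. Since $v(s_i)=1+o(1)$ and $s_i=\ms(1+o(1))$, we obtain
\[
\ms^6\cL Y\leq-\bigl(2/n-o(1)\bigr)S+C(1+S^{999/1000})\leq-S/n+C',
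\]
which is~\eqref{eq:Y-drift}. The remaining claims are immediate.
\end{proof}

\subsection{The boundary terms}

For the system in $D$, a test function $W$ contributes $\frac12\Delta W$ between jumps, and $J_iW$ when particle $i$ hits the boundary: see~\eqref{eq:ito}. We now correct our functions so that the first contribution reproduces $\cL$ and the second has a sign.

Write $\bx^{i:z}$ for $\bx$ with $x_i$ replaced by $z$, and set
\[
T_i\varphi(\bx):=\sum_{z\in\cZ}u_z(x_i)\varphi(\bx^{i:z}).
\]
The following function detects two particles that are close to holes at the same time:
\[
Q(\bx):=\sum_{i\neq j}\tilde u(x_i)\tilde u(x_j),\qquad\tilde u:=\sum_{z\in\cZ}|z|^{-10}u_z .
\]
Let $f$ be a linear combination of $1$, $F^{-4}$, $F^{-2}$ and $F$, with coefficients in $[-1,1]$. Put $\eps:=1/(2N^2)$ and $g:=\eps Y+\ms^{-10}$, and define
\begin{equation}
\label{eq:W}
W_f:=f+Y+\sum_iT_i\bigl(J_if+J_iY+g\bigr)+Q+\sum_i\psi(x_i).
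\end{equation}
Without $g$, the boundary term would vanish only to leading order. As with the tuning of the Lyapunov function in~\cite{mmw}, the margin $g$ gives it a sign at a small cost in interior drift.

For $a\geq3a_N$, let
\[
\cG(a):=\bigl\{\bx\in(\overline D\setminus\{0\})^N:\ms>a,\ \spr<\ms^{1/100},\ Q<1\bigr\}.
\]
Closures are taken in $(\overline D\setminus\{0\})^N$. Let $\cG^+(a)$ consist of the closure of $\cG(a)$, together with all $\bx^{i\to j}$ such that $\bx$ is in that closure and $x_i\in\partial D$.

\begin{proposition}
\label{prop:hard}
Let $a\geq3a_N$, and let $f$ be as above.
\begin{itemize}
\item[(i)] On $\cG(a)$, we have $\frac12\Delta W_f\leq\cL f+C\ms^{-6}$.
\item[(ii)] On the closure of $\cG(a)$, if $x_i\in\partial D$ then $J_iW_f\leq-\frac12\ms^{-10}$.
\item[(iii)] On $\cG^+(a)$, we have $Q\leq1$ and $W_f\geq f-2\sum_i|J_if|+\eps Y+Q-C\ms^{-10}$.
\item[(iv)] We have $\cN(2a)\subset\cG(a)$, and $W_f\leq f+\ms^{-9}$ on $\cN(2a)$.
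\end{itemize}
\end{proposition}

\begin{proof}
All the configurations that we use lie in the region of Lemma~\ref{lem:soft}. Put $\varphi_i:=J_if+J_iY+g$. Then $\varphi_i=O(\ms)$, and its first two derivatives are $O(\ms^C)$. Only points $z$ within distance $O(e^{-c\ms})$ of $x_i$ contribute to $T_i\varphi_i$. By Lemma~\ref{lem:holes}(i) and~(ii), and since $u_z\geq0$ and $\Delta u_z\geq0$,
\begin{align}
\label{eq:T}
T_i\varphi_i&=u(x_i)\varphi_i+O(e^{-c\ms}),\\
\label{eq:T-laplacian}
\tfrac12\Delta T_i\varphi_i&=V(x_i)\varphi_i+O(\ms^Cu(x_i))+O(e^{-c\ms}).
\end{align}
There are no cross terms in~\eqref{eq:T-laplacian}, because $\varphi_i(\bx^{i:z})$ does not depend on~$x_i$. Similarly, $\tilde u(x_i)=\ms^{10}u(x_i)(1+o(1))$ and $\Delta Q=O(\ms^C\sum_iu(x_i))$.

(i) The errors $O(\ms^Cu(x_i))$ are exponentially small if $x_i\notin\cC$. If $x_i\in\cC$, they are dominated by the negative term in Lemma~\ref{lem:holes}(iv). Hence
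\[
\tfrac12\Delta W_f\leq\cL f+\cL Y+g\sum_iV(x_i)+O(e^{-c\ms}).
\]
Now $g\sum_iV(x_i)\leq\ms^4(Y/N+2N\ms^{-10})$, and~\eqref{eq:Y-drift} gives the claim.

(ii) Put $U:=\sum_{j\neq i}u(x_j)$. Since $u(x_i)\geq1$, we have $1\geq Q(\bx)\geq\ms^{20}U$. After the jump, every particle has $u\leq U$, so
\begin{equation}
\label{eq:Q-after}
Q(\bx^{i\to j})\leq C\ms^{20}U^2\leq CU\leq C\ms^{-20}.
\end{equation}
By~\eqref{eq:T} and $u(x_i)=1+O(e^{-c\ms})$,
\begin{align*}
W_f(\bx)&=(f+Y)(\bx)+\varphi_i(\bx)+Q(\bx)+O(\ms U)+O(e^{-c\ms}),\\
W_f(\bx^{i\to j})&=(f+Y)(\bx^{i\to j})+O(\ms U)+O(e^{-c\ms}).
\end{align*}
Average over $j$ and subtract. The term $J_i(f+Y)$ cancels, leaving
\[
J_iW_f\leq-g-\ms^{20}U+O(\ms U)+O(e^{-c\ms})\leq-\tfrac12\ms^{-10}.
\]

(iii) That $Q\leq1$ follows from~\eqref{eq:Q-after}. Consequently $u(x_j)\leq\ms^{-10}$ for all indices $j$ except possibly one, say~$i$. Since $J_iY\geq-Y$ and $0\leq u(x_i)\leq1+O(e^{-c\ms})$,
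\[
Y+u(x_i)(J_iY+\eps Y)\geq(1-u(x_i))Y+\eps u(x_i)Y\geq\eps Y-O(e^{-c\ms}).
\]
For the other indices, $u(x_j)J_jY=O(\ms^{-10})$. The claim follows from~\eqref{eq:T}.

(iv) On $\cN(2a)$, every $u(x_i)$ is $O(e^{-c\ms})$, and $Y\leq C\ms^{-10}(\log\ms)^{1000}$.
\end{proof}

\subsection{A semimartingale criterion}

Let $\sigma$ be the minimum of $\tau_\infty$ and the exit time of $\bX$ from~$\cG(a)$. On $\{\sigma<\tau_\infty\}$, the point $\bX_\sigma$ lies in $\cG^+(a)$ and satisfies at least one of
\begin{equation}
\label{eq:exit}
\ms\leq a,\qquad Y\geq1,\qquad Q\geq1 .
\end{equation}

\begin{lemma}
\label{lem:criterion}
Suppose that $W=W_f$ is non-negative on $\cG^+(a)$, and that $\frac12\Delta W\leq\lambda$ on $\cG(a)$ for some $\lambda\in\R$. For $\bx\in\cG(a)\cap D^N$ and $t>0$,
\begin{equation}
\label{eq:criterion}
\Exp_\bx\Bigl[\liminf_{k\to\infty}W(\bX_{t\wedge\sigma\wedge\tau_k})\Bigr]\leq W(\bx)+\lambda\,\Exp_\bx[t\wedge\sigma].
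\end{equation}
Moreover, almost surely on $\{\sigma=\tau_\infty<\infty\}$, all the particles converge to the origin as time increases to~$\tau_\infty$.
\end{lemma}

\begin{proof}
Put $T:=t\wedge\sigma\wedge\tau_k$. Apply~\eqref{eq:ito}, stopping also when $\ms$ first exceeds a level $b$, and let $b\to\infty$. Since the origin is polar, Fatou's lemma and Proposition~\ref{prop:hard}(ii) give
\[
\Exp_\bx W(\bX_T)+\frac12\Exp_\bx\sum_{\tau_j\leq T}\ms(\bX_{\tau_j-})^{-10}\leq W(\bx)+\lambda\,\Exp_\bx T .
\]
Letting $k\to\infty$ proves~\eqref{eq:criterion}. It also shows that $\sum_j\ms(\bX_{\tau_j-})^{-10}<\infty$ on $\{\sigma=\tau_\infty\leq t\}$. On this event the configuration stays in the channel, so $\max_i|X^i_{\tau_j}|\to0$. The displacements between jumps also tend to zero, by uniform continuity of the driving Brownian motions on $[0,t]$.
\end{proof}

\subsection{Proof of the main theorem}

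\begin{proof}[Proof of Theorem~\ref{thm:main}]
Until the last step, $(a_M)$ is any sequence satisfying~(A). We use Lemma~\ref{lem:soft}, Proposition~\ref{prop:hard} and~\eqref{eq:omega} with three choices of~$f$.

\emph{Explosion.} Let $N\in\cE$, $a=3a_N$ and $f=F^{-2}$. Then $W=W_f$ satisfies
\[
\tfrac12\Delta W\leq-1\text{ on }\cG(a),\qquad W\geq\tfrac12\ms^{-2}+\eps Y+Q\text{ on }\cG^+(a).
\]
By~\eqref{eq:exit}, $W(\bX_\sigma)\geq a^{-2}/2$ on $\{\sigma<\tau_\infty\}$. If $\bx\in\cN(4a)$, then $W(\bx)\leq a^{-2}/8$. Lemma~\ref{lem:criterion} gives $\Exp_\bx\sigma\leq1/4$ and $\Pr_\bx(\sigma<\tau_\infty)\leq1/4$. So, with probability at least $1/2$, we have $\sigma=\tau_\infty\leq1$, and the particles converge to the origin.

Let $E$ be the event that the system explodes and all the particles converge to the origin. By Proposition~\ref{prop:regroup} and the strong Markov property, there are $T<\infty$ and $p>0$ such that $\Pr_\bx(E,\ \tau_\infty\leq T)\geq p$ for all $\bx\in D^N$. Iteration gives $\sup_\bx\Exp_\bx\tau_\infty\leq T/p$. Also $\Pr_\bx(E\mid\cF_{\tau_k})\geq p$ for every $k$, so $\Pr_\bx(E)=1$ by L\'evy's zero--one law. This proves~(i).

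\emph{Non-explosion and ergodicity.} Let $N\notin\cE$, $a=3a_{N+1}$ and $\bx\in\cN(2a)$. Take $f=2a^{-2}-F^{-2}+\delta F$, where $\delta>0$ is so small that $W(\bx)\leq3a^{-2}$. Then
\[
\tfrac12\Delta W\leq-1\text{ on }\cG(a),\qquad W\geq\tfrac12\delta\ms+\eps Y+Q\text{ on }\cG^+(a).
\]
Lemma~\ref{lem:criterion} gives $\Exp_\bx\sigma\leq3a^{-2}$. On $\{\sigma=\tau_\infty<\infty\}$, the same lemma shows that $W(\bX_{\tau_k})\to\infty$, so this event is null by~\eqref{eq:criterion}. The probability that $Y\geq1$ or $Q\geq1$ at time $\sigma$ is at most $3a^{-2}/\eps$. Hence, with probability at least $1/2$, we have $\sigma\leq1$, $\sigma<\tau_\infty$ and $\ms(\bX_\sigma)\leq a$. Since $Q\leq1$ at that time, some particle then lies in the compact set
\[
K:=\bigl\{x\in\overline D:1/(2a)\leq|x|\leq2/a,\ u(x)\leq1/2\bigr\}\subset D .
\]

Combine this with Proposition~\ref{prop:regroup} and Lemma~\ref{lem:compact}. We obtain $T<\infty$, $p>0$ and a probability measure $\rho$ on $D^N$ such that
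\begin{equation}
\label{eq:doeblin}
\Pr_\bx(T<\tau_\infty,\ \bX_T\in\cdot\,)\geq p\rho,\quad\text{for all }\bx\in D^N.
\end{equation}
In particular, $\Pr_\bx(\tau_\infty\leq t\mid\cF_{\tau_k})\leq1-p$ on $\{\tau_k\geq t-T\}$. By L\'evy's zero--one law, the event $\{t-T<\tau_\infty\leq t\}$ is null for every~$t$. So there is no explosion. Now~\eqref{eq:doeblin} is Doeblin's condition, which gives the unique stationary law $\Pi_N$ and the uniform exponential convergence.

\emph{Trapping.} Let $N\notin\cE$, and now take $a=3a_N$ and $f=F^{-4}$. On $\cG(a)$, we have $\frac12\Delta W\leq0$ where $\ms\leq a_{N+1}$, and $\frac12\Delta W\leq1/\ms$ everywhere. So Lemma~\ref{lem:criterion} applies with $\lambda=1/a_{N+1}$. As before, $W\geq0$, and $W(\bX_\sigma)\geq a^{-4}/2$ on $\{\sigma<\infty\}$. For $\bx\in\cN(4a)$ we have $W(\bx)\leq a^{-4}/8$. With $t_N:=a_{N+1}/(8a^4)$, it follows that
\begin{equation}
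\label{eq:stay}
\Pr_\bx(\sigma\leq t_N)\leq\tfrac14+2a^4t_N/a_{N+1}=\tfrac12,\quad\text{for }\bx\in\cN(4a).
\end{equation}

By Proposition~\ref{prop:regroup} and non-explosion, the expected time to reach $\cN(4a)$ is at most $C_N:=C_*^2$, from any configuration. Here $C_*$ depends on $D$ only at depths less than $16a=48a_N$. Since $a_{N+1}\geq100a_N$, it follows from~\eqref{eq:v} that $C_N$ is determined by $a_3,\ldots,a_N$.

Split time into alternating phases. A phase of the first kind lasts until the system is in $\cN(4a)$. A phase of the second kind then lasts until the system leaves $\cG(a)$, or for time $t_N$, whichever is shorter. By~\eqref{eq:stay}, each phase of the second kind has conditional mean length at least $t_N/2$. So the expected number of these phases that start by time $T$ is at most $2(T+t_N)/t_N$. The system is outside $\cG(a)$ only during phases of the first kind. Starting from $\Pi_N$, we obtain
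\[
T\,\Pi_N\bigl(D^N\setminus\cG(a)\bigr)\leq C_N\bigl(1+2(T+t_N)/t_N\bigr).
\]
Letting $T\to\infty$ gives
\begin{equation}
\label{eq:stationary}
\Pi_N\bigl(D^N\setminus\cG(a)\bigr)\leq\frac{2C_N}{t_N}=\frac{16(3a_N)^4C_N}{a_{N+1}}.
\end{equation}

Finally, choose the sequence inductively. Given $a_3,\ldots,a_N$, take $a_{N+1}$ so large that (A) holds and, if $N\notin\cE$, the right-hand side of~\eqref{eq:stationary} is at most~$1/N$. On $\cG(3a_N)$, every particle has $|x_i|\leq1/a_N\leq1/N$. This proves~\eqref{eq:trapped}.
\end{proof}

\subsection{Deterministic calculations and estimates}
\label{sec:calculations}

It remains to prove Lemmas~\ref{lem:pole} and~\ref{lem:holes}.

\begin{proof}[Proof of Lemma~\ref{lem:pole}]
Both $H_\nu^{-1}$ and $\mu$ are computed by back-substitution in~\eqref{eq:H}. For $\mu$, the relation $\mu(H_\nu\,\cdot\,)=0$ gives, when $\sum_rk_r=0$,
\begin{equation}
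\label{eq:mu}
\begin{split}
\Bigl(|k|^2+\nu\tbinom m2\Bigr)\mu[k]&=\nu\sum_{r<r'}\mu[k^{r,r'}],\\
\Bigl(|k|^2+\nu\tbinom m2\Bigr)\mu[k]'&=\nu\sum_{r<r'}\mu[k^{r,r'}]'-2k_1\mu[k],
\end{split}
\end{equation}
with $\mu[0]=1$ and $\mu[0]'=0$. Thus $P_n$ is a real rational function, and its denominators are diagonal entries $|k|^2+\nu\binom m2$. Note that $\mu[0,p,-p]'=0$ for all $\nu$, since this function is odd under $\bs\mapsto-\bs$.

The entries of any symbol that occurs in~\eqref{eq:P} are sums over disjoint blocks of $(0,q_1,q_2,q_3)$. A denominator with $m=1$ does not depend on~$\nu$. If $m=2$, then $|k|^2\geq1$. If $m=4$, then $|k|^2=6$. If $m=3$, then $|k|^2\geq3$, except for $[0,1,1]'$ and $[0,1,-1]'$, and no division is needed for the latter. So the only denominator that vanishes in $(-1,\infty)$ is $2+3\nu$, belonging to $[0,1,1]'$. It occurs only for $\bq=(1,1,-2)$, in the second application of $H_\nu^{-1}$.

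By~\eqref{eq:L} and~\eqref{eq:H}, the coefficient of $[0,1]'$ in $H_\nu^{-1}L_1[0]'$ is $n/(1+\nu)$. Hence the coefficient of $[0,1,1]'$ in $L_1H_\nu^{-1}L_1[0]'$ is $2n(n-1)/(1+\nu)$. Therefore
\begin{equation}
\label{eq:residue}
\lim_{\nu\to-2/3}(2+3\nu)P_n(\nu)=6n(n-1)\,\mu(L_{-2}\phi),
\end{equation}
where $\mu$ is evaluated at $\nu=-2/3$, and $\phi:=\lim_{\nu\to-2/3}(2+3\nu)H_\nu^{-1}[0,1,1]'$. Now $\phi$ is the unique combination of $[0,1,1]'$, with coefficient one, and of earlier symbols, for which $H_{-2/3}\phi=0$. From~\eqref{eq:H},
\[
\phi=[0,1,1]'-[1,1]'-\tfrac15[0,2]'+\tfrac15[2]'+\tfrac32[1,1]-\tfrac9{20}[2].
\]
At $\nu=-2/3$, the recursion~\eqref{eq:mu} gives, successively,
\begin{gather*}
\mu[1,-1]=-\tfrac12,\qquad\mu[2,-2]=-\tfrac1{11},\qquad\mu[1,1,-2]=\tfrac2{11},\\
\mu[1,-1]'=-\mu[-1,1]'=\tfrac34,\qquad\mu[2,-2]'=-\mu[-2,2]'=\tfrac6{121},\\
\mu[1,1,-2]'=-\tfrac{12}{121},\qquad\mu[-2,1,1]'=\tfrac{213}{484},\qquad\mu[0,1,1,-2]'=-\tfrac{39}{484}.
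\end{gather*}
The last value is needed only when $n\geq3$. The table lists $L_{-2}f$, from~\eqref{eq:L}, for the six symbols in~$\phi$. We omit the terms $[0]'$ and $[0,p,-p]'$, on which $\mu$ vanishes.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|c}
f&L_{-2}f&\mu(L_{-2}f)\\\hline
{[0,1,1]'}&4[1,1,-2]'+3(n-2)[0,1,1,-2]'-n[-2,1,1]'&(42-330n)/484\\
{[1,1]'}&2[2,-2]'+2(n-1)[1,1,-2]'-n[-1,1]'-n[1,-1]'&(36-24n)/121\\
{[0,2]'}&2[2,-2]'-n[-2,2]'&(12+6n)/121\\
{[2]'}&n[2,-2]'&6n/121\\
{[1,1]}&2[2,-2]+2(n-1)[1,1,-2]-2n[1,-1]&(15n-6)/11\\
{[2]}&n[2,-2]-n&-12n/11
\end{array}
\]
Summing with the coefficients of $\phi$ gives $\mu(L_{-2}\phi)=27(92n-47)/1210$. With~\eqref{eq:residue}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:holes}]
By~\eqref{eq:G} and~\eqref{eq:v-bounds}, if $|x-z|\geq r_z$ then
\begin{equation}
\label{eq:own}
u_z(x)\leq C|z|^{-4}h_z^d\ell_zr_z^{1-d}=C|z|^{-4}h_z\ell_z^{1/d}.
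\end{equation}
For small $r_0$, this is less than one, so each hole lies in its collar. The inequalities for $r_z$ and $h_z$ are clear, and they show that the closed collars lie inside disjoint cubes. Removing a locally finite family of disjoint closed balls does not disconnect the punctured ball, since $d\geq2$. So $D$ is a perforated ball.

Let $x$ have large depth $s$, and put $\ell:=e^{-s}$. Only centres $z$ with $|x-z|\leq2\ell$ contribute to $u$ at~$x$. For these, $\ell_z=\ell(1+O(s^2\ell))$, $V(z)=V(x)+O(s^6\ell)$, and $h_z$ is comparable to~$\ell^2$.

If the cube of $z$ does not contain $x$, then $|x-y|\leq C|x-z|$ for every $y$ in that cube. By~\eqref{eq:G}, the total contribution of such $z$ to $u(x)$ is at most
\[
Cs^4\ell\int_{|y|\leq3\ell}|y|^{1-d}\,\ud y\leq Cs^4\ell^2 .
\]
For the cube that contains $x$, we have $u_z(x)\leq1$ on $\overline D$, with equality on the boundary of the hole, and~\eqref{eq:own} applies outside the collar. This proves~(i).

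Next, $\frac12\Delta u(x)=\sum_zh_z^dV(z)\beta_{\ell_z}(x-z)$. Replacing $V(z)$ by $V(x)$ and $\ell_z$ by $\ell$ costs $O(s^6\ell)$. What remains is $V(x)$ times a Riemann sum for $\int\beta_\ell=1$, with mesh $O(\ell^2)$ and hence error $O(\ell)$. This proves~(ii). Each collar occupies a proportion $O(\ell_z)$ of its cube, which gives~(iii).

For~(iv), put $\psi:=\sum_z\psi_z$, where
\[
\psi_z(x):=\ell_z^{1/2}h_z^d\,\bigl(G_{h_z/4}-G_{2r_z}\bigr)(x-z).
\]
The singularities cancel, so $\psi_z$ is smooth, and it is supported in the cube of~$z$. Since $r_z^d=h_z^d\ell_z$,
\[
\tfrac12\Delta\psi_z(x)=\ell_z^{1/2}h_z^d\bigl(\beta_{h_z/4}-\beta_{2r_z}\bigr)(x-z)\leq C\ell_z^{1/2}-c\ell_z^{-1/2}\mathbf 1_{B(z,r_z)}(x).
\]
Also $|\Delta\psi_z|\leq C\ell_z^{-1/2}$, so the maximum principle gives $|\psi_z|\leq Ch_z^2\ell_z^{-1/2}$.
\end{proof}

\appendix
\section{Construction of the process}
\label{sec:construction}

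Take independent standard Brownian motions $W^1,\ldots,W^N$ in~$\R^d$. For each $i$, take also an independent sequence of independent \emph{targets}, uniform on $\{1,\ldots,N\}\setminus\{i\}$. Between jumps, $X^i$ has the increments of~$W^i$. When it reaches $\partial D$, it moves to the current position of its next target. Paths are taken to be right-continuous.

The exit time of Brownian motion from $D$ is finite and has no atoms. So, almost surely, each $\tau_k$ is finite and exactly one particle, say $i_k$, is on the boundary just before time~$\tau_k$. This defines a strong Markov process in $D^N$ on $[0,\tau_\infty)$; see~\cite{bbf}. We write $(\cF_t)$ for its usual filtration.

Let $\mathcal O$ be a relatively open subset of $\overline D^N$, and let $T$ be the minimum of $t$, $\tau_k$ and the exit time from~$\mathcal O$. Suppose that $W$ is $C^2$ near the closure of $\mathcal O$, and bounded on the configurations that can be reached from that closure by one jump. Apply It\^o's formula between jumps, and average over the target at each jump. For $\bx\in\mathcal O\cap D^N$, this gives
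\begin{equation}
\label{eq:ito}
\Exp_\bx W(\bX_T)=W(\bx)+\Exp_\bx\int_0^T\tfrac12\Delta W(\bX_r)\,\ud r+\Exp_\bx\sum_{\tau_j\leq T}J_{i_j}W(\bX_{\tau_j-}).
\end{equation}

\end{document}
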